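\documentclass[letterpaper, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\usepackage[mathscr]{euscript}

\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\shf}{Shuf}
\DeclareMathOperator{\cd}{cd}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wact}{\mathcal{W}_{\mathrm{act}}}
\newcommand{\Wrel}{\mathcal{W}_{\mathrm{rel}}}
\newcommand{\lm}{\mathscr{LM}^{\otimes}}
\newcommand{\ass}{\mathscr{A}ssoc^{\otimes}}
\newcommand{\braces}{\mathbf{Braces}}
\newcommand{\ger}{\mathbf{Ger}}
\newcommand{\Dk}{\mathcal{D}_{\infty}(k)}
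\newcommand{\PSh}{\mathrm{PSh}_{\infty}(X)}
\newcommand{\Sh}{\mathrm{Sh}_{\infty}(X)}
\newcommand{\Dp}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\dpoly}{D_{\mathrm{poly}}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Braces and the derived center of a smooth or singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $\EE_2$-algebra structure on J. Lurie's higher center is the one defined by the brace operations on Hochschild cochains, including all higher coherences. This holds over any commutative ring, and for sheaves of dg algebras. In particular, on a smooth scheme the polydifferential operators and the center of the structure sheaf are equivalent as sheaves of $\EE_2$-algebras. S. Farr had compared the induced Gerstenhaber algebras in characteristic zero. We then study how far smoothness can be relaxed. For a local complete intersection of dimension $d$ over a field, the equivalence holds if and only if the local cohomology along the diagonal vanishes above degree $d$.
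\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Deligne's conjecture states that the Hochschild cochains of an associative algebra form an algebra over the little 2-disks operad. It has solutions of two different kinds. The older ones are combinatorial. The cup product and the brace operations \cite{GV} generate a dg operad $\braces$, which J. McClure and J. Smith \cite{MS,MS2} and C. Berger and B. Fresse \cite{BF} identified with chains on little 2-disks. This structure underlies D. Tamarkin's proof of the Formality Theorem \cite{Tam} and its extension to the sheaf $\Dp(X)$ of polydifferential operators on a smooth variety \cite{DTT}.

The other solution is given by a universal property. J. Lurie \cite[Section 5.3]{HA} defines the center $\ZZ(A)$ of an $\EE_1$-algebra as the final algebra in $\EE_1$-algebras that acts on $A$. By Dunn additivity it is an $\EE_2$-algebra. This definition applies equally to the structure sheaf of any scheme.

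S. Farr \cite{F1} compared the two solutions over a field of characteristic zero. For a smooth quasi-compact separated scheme of finite type, she showed that $\Dp(X)$ is a center of $\cO_X$, and that the center and the braces induce the same Gerstenhaber algebra in the derived 1-category. She also proved the corresponding statement for associative algebras. Such a comparison only involves the homology of the operad. The pro-unipotent Grothendieck--Teichm\"uller group acts trivially on this homology, so a finer comparison is needed to carry formality theorems, or the action studied in \cite{DRW}, over to the center.

In this paper we compare the $\EE_2$-algebras themselves. Let $k$ be any commutative ring. We write $\Dk$ for its derived $\infty$-category and $\Sh$ for the $\infty$-category of dg sheaves of $k$-modules on a space $X$. Brace algebras are regarded as $\EE_2$-algebras through the Berger--Fresse table reduction morphism. The only choice this involves is an orientation of the plane, and that choice does not matter for schemes (Remark \ref{rem:orientation}).

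\begin{Itheorem}[Theorem \ref{thm:comparison}, Corollary \ref{cor:affine}]\label{A}
Let $A$ be a dg $k$-algebra which is cofibrant as a complex, for instance any dg algebra over a field. The brace algebra of Hochschild cochains is the center of $A$: there is a canonical equivalence
\[
C^*(A,A)\simeq \ZZ(A)\qquad\text{in }\alg_{\EE_2}(\Dk).
\]
More generally, on any topological space $X$, the center of any $\EE_1$-algebra in $\Sh$ is equivalent as an $\EE_2$-algebra to the brace algebra of Hochschild cochains of a resolution.
\end{Itheorem}

This gives a strict brace model for $\ZZ(\cO_X)$ on every scheme. In Section \ref{sec:scheme} we show that for smooth schemes no resolution is needed.

\begin{Itheorem}[Theorem \ref{thm:smooth}]\label{B}
For every $k$-scheme $X$ there is a canonical morphism
\[
\kappa_X\colon \Dp(X)\longrightarrow \ZZ(\cO_X)\qquad\text{in }\alg_{\EE_2}(\Sh),
\]
where the source carries its brace structure. If $X$ is smooth over $k$, then $\kappa_X$ is an equivalence.
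\end{Itheorem}

Here $X$ need not be separated or quasi-compact. In characteristic zero it follows that the center of a smooth variety is formal (Corollary \ref{cor:formal}).

One would like to remove smoothness as well. This is impossible in general, but smoothness is not necessary either. Extending the terminology of D. Ben-Zvi and T. Nevins \cite{BZN}, we call $X$ \emph{good} if, for every affine open $\spec A$, the functor sending an $A$-module $N$ to the module of differential operators $A\to N$ is exact.

\begin{Itheorem}[Theorem \ref{thm:singular}]\label{C}
Let $X$ be locally of finite type over a field $k$. If $X$ is good, then $\kappa_X$ is an equivalence. If $X$ is a local complete intersection of pure dimension $d$, the following are equivalent:
\begin{enumerate}
\item $\kappa_X$ is an equivalence;
\item $X$ is good;
\item $H^i_{\Delta}(U\times U,\cO_{U\times U})=0$ for all $i>d$ and all affine opens $U\subseteq X$.
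\end{enumerate}
\end{Itheorem}

For example, over an algebraically closed field, $\kappa_X$ is an equivalence for a reduced local complete intersection curve exactly when the curve is unibranch. In characteristic zero, it is an equivalence for a normal local complete intersection surface exactly when the surface is smooth (Corollary \ref{cor:examples}). We do not know whether (1) implies (2) for schemes that are not local complete intersections.

The main construction is in Section \ref{sec:2alg}. To act by a brace algebra on $A$ in Lurie's sense, one needs a coherent system of operations indexed by rectangular grids. We obtain it from the posets of shuffles of the rows of a grid. These posets have least elements, so all coherences exist and are essentially unique. The universal property of the center then provides the comparison morphism, and a Yoneda argument identifies its underlying map.

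\medskip
\noindent{\bf Related work.} Farr's thesis \cite{F2} asks how the center compares with the earlier solutions of Deligne's conjecture, and its comparison theorems are those of \cite{F1}. The sequel \cite{F3} relates centers to formal automorphism groups. For smooth separated schemes over a noetherian ring, the complex underlying $\Dp(X)$ was identified by A. Yekutieli \cite{Y}.

The closest work to Theorem \ref{A} concerns Kontsevich's Swiss cheese conjecture. V. Dolgushev, D. Tamarkin and B. Tsygan \cite{DTT2} extended the braces to a Swiss cheese action on $(C^*(A,A),A)$; see also \cite{Q,BS,DL}. Universal properties of Hochschild objects were proved by P. Hu, I. Kriz and A. Voronov \cite{HKV} and by J. Thomas \cite{Th}. These results make the affine case of Theorem \ref{A} an expected statement. We are not aware of a proof that matches these constructions with each other and with Lurie's center, and we do not use them. Our two-colored operad is a Barratt--Eccles analogue of the operads in \cite{DTT2,Q}. The idea of using contractible spaces of operations indexed by two-dimensional diagrams is due to M. Batanin \cite{Bat} and Tamarkin \cite{Tam2}.

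The derived functors of differential operators were introduced by K. Smith and M. Van den Bergh \cite{SVdB}. Their description by local cohomology, and the goodness of cuspidal varieties, are known \cite{BZN,J}; we include the short proofs. What Theorem \ref{C} adds is their relation to the center.

\medskip
\noindent{\bf Conventions.} Complexes are cochain graded, algebras are unital, and operads may have colors and nullary operations. Tensor products are over $k$, and $A^e=A\otimes A^{\mathrm{op}}$. We write $N_*$ for normalized chains and $\alg$ for associative algebras. A simplicial operad $\mathcal P$ has an associated $\infty$-operad $\mathcal P^\otimes$, formed after applying $\mathrm{Sing}|-|$. A strict object and its image in an $\infty$-category are denoted by the same letter.

\section{Preliminaries}
\subsection{Centralizers and operadic centers}
Let $\cC$ be a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. Then $\alg(\cC)$ is symmetric monoidal, and its unit is initial. By \cite[Section 3.2.4]{HA}, a map $K\to\alg(\cC)^\otimes$ is a map $K\times\ass\to\cC^\otimes$ over the smash product of finite pointed sets which preserves the inert morphisms of each $\{v\}\times\ass$. In particular, an action of a \emph{2-algebra} $T\in\alg(\alg(\cC))$ on $A\in\alg(\cC)$ is a bifunctor of $\infty$-operads $\lm\times\ass\to\cC^\otimes$. Dunn additivity \cite[Theorem 5.1.2.2]{HA} identifies 2-algebras with $\EE_2$-algebras.

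\begin{definition}
A \textbf{centralizing pair} for a morphism $f\colon A\to B$ in $\alg(\cC)$ is an algebra $T$ with a morphism $u\colon T\otimes A\to B$ of algebras under $A$. A \textbf{centralizer} $\ZZ(f)$ is a final centralizing pair, so that
\begin{equation}\label{eq:univ}
\map_{\alg(\cC)}(T,\ZZ(f))\simeq\map_{A/}(T\otimes A,B).
\end{equation}
A \textbf{center} $\ZZ(A)$ is a final 2-algebra acting on $A$.
\end{definition}

\begin{theorem}[{\cite[Proposition 5.3.1.8, Corollary 5.3.1.15]{HA}}]\label{thm:lurie}
Centralizers and centers exist in $\alg(\cC)$, and the action map $\ZZ(A)\otimes A\to A$ is a centralizer of $\id_A$.
\end{theorem}

An action of $T$ on $A$ therefore determines a morphism of $\EE_2$-algebras $T\to\ZZ(A)$. Its underlying morphism of algebras classifies the action map $T\otimes A\to A$.

\subsection{The $\infty$-category of dg sheaves}\label{sec:sheaves}
Let $X$ be a topological space. We give presheaves of complexes on the nonempty opens of $X$ the projective model structure and the sectionwise tensor product. This is a symmetric monoidal model category in which every object is fibrant. It presents the $\infty$-category $\PSh$ of presheaves with values in $\Dk$. Restriction to an open subset and evaluation on an open subset preserve cofibrant objects.

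Presheaves of dg algebras, with the transferred model structure, present $\alg(\PSh)$ \cite[Theorem 4.1.8.4]{HA}. A cofibrant algebra is cofibrant as a presheaf of complexes \cite[Theorem 4.1]{SS}.

A \emph{local equivalence} is a quasi-isomorphism on all stalks. Inverting local equivalences gives a symmetric monoidal localization $L\colon\PSh\to\Sh$, whose local objects are the hypersheaves. This is the $\infty$-category used in \cite{F1}. For a point, both categories are $\Dk$.

For a simplicial operad $\mathcal P$, V. Hinich \cite[Sections 3 and 4.2]{Hin} attaches to an algebra over $N_*\mathcal P$ a $\mathcal P^\otimes$-algebra in $\Dk$. One views the algebra as a symmetric monoidal dg functor out of the chains on the envelope of $\mathcal P$, and passes to dg nerves. Composing with the lax symmetric monoidal localization from the dg nerve of all complexes to $\Dk$ removes any need for cofibrancy. This construction is functorial, preserves underlying objects, and commutes with restriction along maps of operads. For discrete operads it is the usual one. We apply it sectionwise to presheaves, without further notation.

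\subsection{Braces and the Barratt--Eccles operad}
Let $f\colon\cA\to\cB$ be a morphism of presheaves of dg algebras, and let $P(\cA)$ be the normalized bar resolution of $\cA$. The \textbf{Hochschild complex} is the presheaf
\[
C^*(\cA,\cB)=\mathcal{H}om_{\cA^e}(P(\cA),\cB).
\]
A section over $U$ is a family $x=(x^n)_{n\ge0}$ of maps $(\cA[1]|_U)^{\otimes n}\to\cB|_U$ that vanish when an argument is $1$. The cup product makes it a dg algebra, and $x\mapsto x^0$ is a surjection of dg algebras onto $\cB$. If $\cA$ is cofibrant as a presheaf of complexes, then $P(\cA)$ is a cofibrant bimodule, being a retract of the unnormalized bar resolution.

For a finite set $I$, the complex $\braces(I)$ is spanned by the words in the alphabet $I$ which use every letter and contain no subsequence $ijij$ with $i\neq j$. A word with two equal adjacent letters is zero. This operad acts on $C^*(\cA,\cA)$ by the following recursive rule \cite{MS,MS2}, \cite[1.6.6]{BF}:
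\begin{itemize}
\item the empty word gives the unit, and the word $i$ gives the input $x_i$;
\item a concatenation of words without common letters gives the cup product;
\item the word $i\,u_1\,i\,u_2\cdots i\,u_r\,i$ gives $\pm x_i\{u_1(x),\dots,u_r(x)\}$.
\end{itemize}
The brace $x\{y_1,\dots,y_r\}$ is the signed sum of all order-preserving insertions of the $y_j$ into distinct arguments of $x$. Signs will play no role.

\begin{definition}
Let $w=(w_0,\dots,w_d)$ be a sequence of linear orders on $I$. We say that $i$ \textbf{passes} $j$ in $w$ if there are $p<r$ such that $i$ precedes $j$ in $w_p$ and follows $j$ in $w_r$. Let $\W(I)$ be the simplicial set whose $d$-simplices are the sequences in which no two elements pass each other.
\end{definition}

Substitution of linear orders makes $\W$ a simplicial operad, the second filtration stage of the Barratt--Eccles operad. In a composite, two elements of the same block pass as they do in that block. Two elements of different blocks pass as their blocks do.

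The \textbf{table reduction} $\TR(w)$ is a sum of words, each obtained by concatenating $d+1$ nonempty rows. Row $p$ is an initial segment, for the order $w_p$, of the letters not yet discarded. After it is written, all its letters except the last are discarded. Row $d$ lists all remaining letters. The sum runs over all choices of rows.

\begin{theorem}\label{thm:BF}
\begin{enumerate}
\item \textnormal{\cite{Ber}} The operad $\W$ is weakly equivalent to the little 2-cubes operad.
\item \textnormal{\cite[Sections 1.3 and 1.6]{BF}} $\TR\colon N_*\W\to\braces$ is a quasi-isomorphism of dg operads.
\item \textnormal{\cite[Theorem 8.5]{Hor}, \cite[Theorem B]{HKK}} Every endomorphism of the $\infty$-operad $\EE_2^\otimes$ is an equivalence, and the space of endomorphisms is $O(2)$.
\end{enumerate}
\end{theorem}

Part (2) includes arity zero. Substituting the empty word for $i$ deletes $i$ if it occurs once, and gives zero otherwise. The summands of $\TR(w)$ in which $i$ occurs once correspond to the summands for the restricted orders on $I\setminus\{i\}$, since a summand is determined by the last letters of its rows $0,\dots,d-1$.

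\section{The 2-algebra structure of a brace algebra}\label{sec:2alg}
\subsection{Colored versions of the Barratt--Eccles operad}
We first need to know which words occur in a table reduction. The next lemma is a form of the compatibility of $\TR$ with the cell structures in \cite[Section 1.6]{BF}.

\begin{lemma}\label{lem:pass}
Let $u$ be a nonzero summand of $\TR(w)$. If $j\ne i$ occurs between two occurrences of $i$ in $u$, then $i$ passes $j$ in $w$. In particular, a letter which passes no other letter occurs exactly once.
\end{lemma}
\begin{proof}
We may take the two occurrences of $i$ to be consecutive. The first one ends some row $p$, since otherwise $i$ would be discarded. The given occurrence of $j$ lies in a row $r>p$. If $j$ preceded $i$ in $w_p$, it would be discarded by the end of row $p$. So $i$ precedes $j$ in $w_p$.

The letter $i$ has not been discarded before row $r$. If it preceded $j$ in $w_r$, it would occur in row $r$ before $j$, and the two occurrences would not be consecutive. So $i$ passes $j$. The last claim follows because equal letters are never adjacent in a nonzero word.
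\end{proof}

\begin{definition}
We define two colored operads whose spaces of operations are simplicial subsets of those of $\W$.
\begin{itemize}
\item $\Wact$ has colors $\mathfrak c$ and $\mathfrak o$. An operation with output $\mathfrak c$ has only inputs of color $\mathfrak c$. No input of color $\mathfrak o$ passes any other input.
\item $\Wrel$ has colors $\mathfrak c$, $\mathfrak s$ and $\mathfrak t$. An operation with output $\mathfrak c$ or $\mathfrak s$ has only inputs of that same color. If $i$ passes $j$, then $i$ has color $\mathfrak c$ and $j$ has color $\mathfrak s$.
\end{itemize}
\end{definition}

The description of passing in a composite shows that these conditions are closed under composition. There are maps $\Wrel\to\Wact\to\W$, the first of which sends $\mathfrak s$ and $\mathfrak t$ to $\mathfrak o$. The part of $\Wact$ of color $\mathfrak c$ is $\W$. Its part of color $\mathfrak o$, and each single-colored part of $\Wrel$, is the associative operad.

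\begin{proposition}\label{prop:act}
The pair $(C^*(\cA,\cA),\cA)$ is an algebra over $N_*\Wact$. It restricts to the brace structure on the color $\mathfrak c$ and to the multiplication of $\cA$ on the color $\mathfrak o$.
\end{proposition}
\begin{proof}
Put $C=C^*(\cA,\cA)$, and let $C^{\ge1}$ be the kernel of $x\mapsto x^0$. The pair $(C,C)$ is an algebra by restriction along $\Wact\to\W$. We claim that $(0,C^{\ge1})$ is an ideal in it.

By Lemma \ref{lem:pass}, a letter of color $\mathfrak o$ occurs once in each word of a table reduction. The corresponding input therefore enters only as a factor of cup products and inside the arguments of braces. A cup product with a factor in $C^{\ge1}$ lies in $C^{\ge1}$, and so does $x\{y_1,\dots,y_r\}$ if some $y_j$ does. This proves the claim. The quotient is $(C,\cA)$.
\end{proof}

\begin{proposition}\label{prop:rel}
For $f\colon\cA\to\cB$, the triple $(C^*(\cA,\cB),\cA,\cB)$ is an algebra over $N_*\Wrel$. For $f=\id$ it is the restriction of the algebra of Proposition \ref{prop:act}. Given further morphisms $\cA'\to\cA$ and $\cB\to\cB'$, the evident maps
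\[
(C^*(\cA,\cB),\cA,\cB)\longleftarrow(C^*(\cA,\cB),\cA',\cB)\longrightarrow(C^*(\cA',\cB'),\cA',\cB')
\]
are morphisms of algebras, where the middle triple is obtained by restricting the inputs of color $\mathfrak s$ to $\cA'$.
\end{proposition}
\begin{proof}
Operations with output $\mathfrak c$ or $\mathfrak s$ act by cup products and by products in $\cA$. Consider a word in the table reduction of an operation with output $\mathfrak t$. By Lemma \ref{lem:pass}, it is a concatenation of single letters and of blocks $i\,u_1\,i\cdots u_r\,i$. In such a block, $i$ has color $\mathfrak c$ and the $u_j$ consist of unrepeated letters of color $\mathfrak s$.

We let the word act by the corresponding product in $\cB$, with the sign of the brace action. A single letter contributes $x^0$, $f(a)$ or $b$, according to its color. A block contributes $x_i^r(\pi_1,\dots,\pi_r)$, where $\pi_j\in\cA$ is the product of the inputs listed in $u_j$. For $f=\id$ these are the operations of Proposition \ref{prop:act}.

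To see that the formulas define an action in general, put $\mathcal E=\cA\times\cB$ and $\iota=(\id,f)\colon\cA\to\mathcal E$. Then $(C^*(\mathcal E,\mathcal E),\iota\cA,\mathcal E)$ is a subalgebra of $(C^*(\mathcal E,\mathcal E),\mathcal E,\mathcal E)$. Restriction along $\iota$ and projection to $\cB$ map it to $(C^*(\cA,\cB),\cA,\cB)$, compatibly with the differentials and the formulas. This map is surjective because $\iota$ has the retraction $\mathrm{pr}_1$. Hence the operad relations hold in the target. The naturality statements can be read off from the formulas.
\end{proof}

\subsection{The shuffle bifunctor}
Let $J$ and $K$ be finite linearly ordered sets. We call the subsets $\{j\}\times K$ the rows of $J\times K$.

\begin{definition}
Let $\shf(J,K)\subseteq\W(J\times K)$ consist of the simplices $w$ such that
\begin{enumerate}
\item[(i)] every $w_p$ induces the given order on each row, and
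\item[(ii)] $(j,l)$ passes $(j',l')$ only if $j<j'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:contractible}
The simplicial set $\shf(J,K)$ is weakly contractible. It is a point if $|J|\le1$.
\end{lemma}
\begin{proof}
Call a pair $((j,l),(j',l'))$ with $j<j'$ an inversion of a linear order if $(j',l')$ comes first. An order satisfying (i) is determined by its set of inversions. Condition (ii) says that these sets increase along $w$. So $\shf(J,K)$ is the nerve of a poset, and the lexicographic order is its least element. The last claim follows from (i).
\end{proof}

Recall from \cite[Sections 4.1.1 and 4.2.1]{HA} that a morphism in $\ass$ is a map of finite pointed sets with a linear order on the fiber over each non-base point. In $\lm$ the elements are also colored $\mathfrak a$ or $\mathfrak m$. A fiber over an element of color $\mathfrak a$ contains only elements of color $\mathfrak a$. A fiber over an element of color $\mathfrak m$ contains exactly one element of color $\mathfrak m$, and it is the last one. Let
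\[
\sigma\colon\Delta^2\to\lm,\qquad(\mathfrak m)\to(\mathfrak a,\mathfrak m)\to(\mathfrak m),
\]
be the 2-simplex given by insertion of the unit followed by the action.

\begin{theorem}\label{thm:bifunctor}
The simplicial sets $\shf(J,K)$ determine, up to contractible choice, a bifunctor of $\infty$-operads
\[
\beta\colon\lm\times\ass\to\Wact^\otimes
\]
with the following properties.
\begin{enumerate}
\item On $\{\mathfrak m\}\times\ass$ it is the inclusion of the operations of color $\mathfrak o$.
\item On $\ass\times\ass$ it takes values in $\W^\otimes$, and the induced map $\epsilon\colon\EE_2^\otimes\to\W^\otimes$ is an equivalence.
\item The map $\beta\circ(\sigma\times\id)$ lifts to $\beta_{\mathrm{rel}}\colon\Delta^2\times\ass\to\Wrel^\otimes$. The lift sends $\mathfrak a$ to $\mathfrak c$, and sends $\mathfrak m$ to $\mathfrak s$ at the vertices $0,1$ and to $\mathfrak t$ at the vertex $2$.
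\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal I$ be the ordinary category $\lm\times\ass$. We write its objects as pairs $(T,S)$ of sets of non-base points. Color $(t,s)\in T\times S$ by $\mathfrak c$ if $t$ has color $\mathfrak a$, and by $\mathfrak o$ otherwise. For a morphism $(g,h)\colon(T,S)\to(T',S')$, put
\[
M(g,h)=\prod_{(t',s')\in T'\times S'}\shf\bigl(g^{-1}(t'),h^{-1}(s')\bigr).
\]
In each factor, the inputs of color $\mathfrak o$, if there are any, form the last row. By (ii) they pass nothing. So $M(g,h)$ is a simplicial subset of the space of morphisms $T\times S\to T'\times S'$ over $g\wedge h$ in the category of operators of $\Wact$.

These subsets contain the identities. To check that they are closed under composition, take a simplex of $M(g,h)$ and one of $M(g',h')$, and consider two inputs of the same factor of the composite. The blocks of this composite are the fibers of $g\times h$.

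Suppose the inputs are $(t,s)$ and $(t,s_1)$ with $s<s_1$. If $h(s)=h(s_1)$, they are correctly ordered by (i) for $M(g,h)$. Otherwise $h(s)<h(s_1)$, and they are correctly ordered by (i) for $M(g',h')$. This gives (i) for the composite.

Suppose next that $(t,s)$ passes $(t_1,s_1)$. If they lie in one block, then $t<t_1$ by (ii) for $M(g,h)$. Otherwise $g(t)<g(t_1)$ by (ii) for $M(g',h')$, and again $t<t_1$. This gives (ii).

We obtain a simplicial category $\widetilde{\mathcal I}$ with the objects of $\mathcal I$ and mapping spaces $\coprod_{(g,h)}M(g,h)$. Applying $\mathrm{Sing}|-|$ and the coherent nerve gives maps
\[
\lm\times\ass\longleftarrow N(\widetilde{\mathcal I})\longrightarrow\Wact^\otimes.
\]
By Lemma \ref{lem:contractible}, the left map is a trivial Kan fibration. Its sections form a contractible space, and any section defines $\beta$. If $g$ and $h$ are inert, then $M(g,h)$ consists of identity operations. So $\beta$ is a bifunctor.

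Part (1) holds because a grid with one row has a single shuffle. In (2), the map $\epsilon$ exists by Dunn additivity, and it is an equivalence by Theorem \ref{thm:BF}(1) and (3). For (3), restrict $\widetilde{\mathcal I}$ along $\sigma\times\id$. Grids with more than one row occur only over the edge $1\to2$. They have a row of color $\mathfrak c$ followed by a row of color $\mathfrak s$, so their shuffles belong to $\Wrel$.
\end{proof}

From now on a brace algebra is regarded as an $\EE_2$-algebra through $\TR$ and $\epsilon$.

\begin{remark}\label{rem:orientation}
By Theorem \ref{thm:BF}(3) there are exactly two homotopy classes of equivalences $\EE_2^\otimes\to\W^\otimes$. They differ by a reflection, so using $\epsilon$ only fixes an orientation. Reflection in the second coordinate reverses the inner multiplication of a 2-algebra. Since $A\mapsto A^{\mathrm{op}}$ is a symmetric monoidal autoequivalence of $\alg(\cC)$, this reflection turns $\ZZ(A)$ into $\ZZ(A^{\mathrm{op}})$. Our results for commutative algebras and schemes therefore hold for \emph{every} identification of $\W$ with the little 2-cubes operad.
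\end{remark}

\begin{corollary}\label{cor:pair}
A $\Wrel$-algebra $(T,A,B)$ in $\cC$ functorially determines a centralizing pair $u\colon T\otimes A\to B$ for the morphism $A\to B$ given by the unary operation $\mathfrak s\to\mathfrak t$. If the triple is the restriction of a $\Wact$-algebra $(T,A)$, then $u$ is the action map of the action defined by $\beta$. For $(C^*(\cA,\cB),\cA,\cB)$, the restriction of $u$ to $C^*(\cA,\cB)$ is homotopic, on underlying objects, to $x\mapsto x^0$.
\end{corollary}
\begin{proof}
Composing with $\beta_{\mathrm{rel}}$ gives a 2-simplex $(A)\to(T,A)\to(B)$ in $\alg(\cC)^\otimes$. Two of its edges only involve grids with at most one row. The first edge consists of the unit of $T$ and the identity of $A$, and the long edge is the stated morphism $A\to B$. Such a 2-simplex is a centralizing pair. The second claim is Theorem \ref{thm:bifunctor}(3).

The map underlying $u$ is given by a point of the connected space $\shf(\{\mathfrak a<\mathfrak m\},\ast)=\Delta^1$. At the vertex $0$, this is the map $x\otimes a\mapsto x^0f(a)$.
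\end{proof}

\section{Recovering the brace algebra as a center}
We now show that the centralizing pair just constructed is universal. We do not need to compute its higher homotopies, because naturality in $\cB$ determines enough of them.

\begin{proposition}\label{prop:centralizer}
Let $f\colon\cA\to\cB$ be a morphism of presheaves of dg algebras, where $\cA$ is cofibrant. Then the pair $u_\cB\colon C^*(\cA,\cB)\otimes\cA\to\cB$ of Corollary \ref{cor:pair} is a centralizer of $f$ in $\PSh$. If $\cB$ is a hypersheaf, then so is $C^*(\cA,\cB)$, and the image of this pair under $L$ is a centralizer of $Lf$ in $\Sh$.
\end{proposition}
\begin{proof}
Let $c\colon C^*(\cA,\cB)\to\ZZ(f)$ classify the pair. It suffices to show that $c$ induces a bijection on homotopy classes of maps out of each cofibrant presheaf $V$. The tensor algebra $F=\bigoplus_nV^{\otimes n}$ is the free $\EE_1$-algebra on $V$. So by \eqref{eq:univ} we must show that the map
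\begin{equation}\label{eq:test}
[V,C^*(\cA,\cB)]\to\pi_0\map_{\cA/}(F\otimes\cA,\cB),\qquad x\mapsto u_\cB\circ(\tilde x\otimes\id),
\end{equation}
is bijective. Here $\tilde x$ is the algebra map on $F$ extending $x$.

Let $R=\bigoplus_n(V\otimes P(\cA))^{\otimes_\cA n}$ be the tensor algebra over $\cA$ of the bimodule $V\otimes P(\cA)$. The augmentation $P(\cA)\to\cA$ is a homotopy equivalence of left modules. It therefore induces a sectionwise quasi-isomorphism $q\colon R\to F\otimes\cA$ of algebras under $\cA$.

Strict maps $x\colon V\to C^*(\cA,\cB)$ correspond to strict maps $\hat x\colon R\to\cB$ of algebras under $\cA$. This correspondence is a composite of two Quillen adjunctions, since $P(\cA)$ is a cofibrant bimodule. As $\cA$ is cofibrant, it induces a bijection
\begin{equation}\label{eq:represent}
[V,C^*(\cA,\cB)]\cong\pi_0\map_{\cA/}(R,\cB).
\end{equation}

Let $\xi\colon V\to C^*(\cA,R)$ correspond to $\id_R$, and put
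\[
\theta=u_R\circ(\tilde\xi\otimes\id)\colon F\otimes\cA\to R.
\]
We have $x=\hat x_*\circ\xi$. The naturality in Proposition \ref{prop:rel} and Corollary \ref{cor:pair} thus gives $u_\cB\circ(\tilde x\otimes\id)\simeq\hat x\circ\theta$ under $\cA$. So \eqref{eq:test} is the bijection \eqref{eq:represent} followed by precomposition with $\theta$. It remains to show that $\theta$ is an equivalence.

Consider the algebra endomorphism $q\theta$ of $F\otimes\cA$. Its restriction to $\cA$ is homotopic to the inclusion. By the last part of Corollary \ref{cor:pair}, its restriction to $V$ is homotopic to $v\mapsto q(\xi(v)^0)=v\otimes1$. Since $F$ is free, its restriction to $F$ is also homotopic to the inclusion. The identity of $F\otimes\cA$ is the product of the two inclusions, and $q\theta$ is multiplicative. Hence $q\theta$ is homotopic to the identity on underlying objects, and $\theta$ is an equivalence.

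Finally, let $\cB$ be a hypersheaf. For $T\in\alg(\PSh)$, the monoidal localization $L$ gives
\[
\map_{\cA/}(T\otimes\cA,\cB)\simeq\map_{L\cA/}(LT\otimes L\cA,L\cB)\simeq\map(T,\ZZ(Lf)).
\]
So the hypersheaf $\ZZ(Lf)$, with its centralizing pair, is also a centralizer of $f$.
\end{proof}

\begin{theorem}\label{thm:comparison}
For every presheaf of dg algebras $\cA$ on $X$ there is a canonical morphism
\[
\kappa\colon LC^*(\cA,\cA)\to\ZZ(L\cA)\qquad\text{in }\alg_{\EE_2}(\Sh),
\]
where the source carries the brace structure. Suppose that $\cA'\to\cA\to\cB$ are local equivalences of algebras, with $\cA'$ cofibrant and $\cB$ a hypersheaf. Then there is an equivalence $\ZZ(L\cA)\simeq C^*(\cA',\cB)$ which identifies the morphism underlying $\kappa$ with the one induced by the natural map
\[
C^*(\cA,\cA)\to C^*(\cA',\cB).
\]
\end{theorem}
\begin{proof}
Put $C=C^*(\cA,\cA)$. By Proposition \ref{prop:act}, $(LC,L\cA)$ is a $\Wact$-algebra in $\Sh$. Restricting along $\beta$ gives an action of a 2-algebra on an algebra. By Theorem \ref{thm:bifunctor}, the algebra is $L\cA$ with its given multiplication, and the 2-algebra is $LC$ with its brace structure. Let $\kappa$ classify this action.

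By Theorem \ref{thm:lurie} and Corollary \ref{cor:pair}, the morphism underlying $\kappa$ classifies the centralizing pair attached to $(LC,L\cA,L\cA)$. Apply $L$ to the morphisms
\[
(C,\cA,\cA)\longleftarrow(C,\cA',\cA)\longrightarrow(C^*(\cA',\cB),\cA',\cB)
\]
of Proposition \ref{prop:rel}. The left one becomes an equivalence, and the right one becomes an equivalence on the colors $\mathfrak s$ and $\mathfrak t$. So $LC\to LC^*(\cA',\cB)$ is a morphism of centralizing pairs for $\id_{L\cA}$. Its target is final by Proposition \ref{prop:centralizer}, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:affine}
\begin{enumerate}
\item If a dg algebra $A$ is cofibrant as a complex, then $\kappa\colon C^*(A,A)\to\ZZ(A)$ is an equivalence of $\EE_2$-algebras.
\item Every algebra in $\Sh$ is presented by a cofibrant presheaf of dg algebras $\cA$ which is a hypersheaf. For any such $\cA$, the map $\kappa\colon C^*(\cA,\cA)\to\ZZ(\cA)$ is an equivalence of $\EE_2$-algebras.
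\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $X$ to be a point, $A'\to A$ a cofibrant replacement, and $\cB=A$. The map $A\otimes_{A'}P(A')\otimes_{A'}A\to P(A)$ is a quasi-isomorphism of cofibrant bimodules. Hence $C^*(A,A)\to C^*(A',A)$ is a quasi-isomorphism.

For (2), regard the algebra as an object of $\alg(\PSh)$ and choose a cofibrant strict model, as in Section \ref{sec:sheaves}. Then take $\cA'=\cA=\cB$.
\end{proof}

\section{The center of a scheme}\label{sec:scheme}
Let $X$ be a $k$-scheme. Let $\Dp(X)\subseteq C^*(\cO_X,\cO_X)$ be the subsheaf of cochains which are locally differential operators of bounded order in each argument. It is closed under cup products and braces. Restricting the morphism of Theorem \ref{thm:comparison} gives a morphism of $\EE_2$-algebras
\[
\kappa_X\colon\Dp(X)\to\ZZ(\cO_X),
\]
where we omit $L$ from the notation. If $X$ is locally of finite presentation, the terms of $\Dp(X)$ are quasi-coherent. Its sections on $\spec A$ then form the complex $\dpoly(A)\subseteq C^*(A,A)$ of polydifferential cochains of $A$.

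\subsection{Reduction to affine opens}
The following is a version of Farr's locality theorem \cite[Theorem B]{F1} which keeps track of $\kappa_X$.

\begin{proposition}\label{prop:local}
Let $X$ be flat and locally of finite presentation over $k$, and let $U=\spec A$ be an affine open. Then $\mathbb R\Gamma(U,\kappa_X)$ is equivalent to the natural map
\begin{equation}\label{eq:gamma}
\dpoly(A)\subseteq\Hom_{A^e}(P(A),A)\longrightarrow\RHom_{A^e}(A,A).
\end{equation}
Hence $\kappa_X$ is an equivalence if and only if \eqref{eq:gamma} is a quasi-isomorphism for all affine opens, or for all those in some basis.
\end{proposition}
\begin{proof}
Let $\cA'\to\cO_X$ be a cofibrant replacement. Let $\cO_X\to\cB$ be the Godement resolution with the Alexander--Whitney product. It is a hypersheaf of dg algebras, and $A\to\cB(U)$ is a quasi-isomorphism. Since $\Dp(X)$ is a bounded below complex of quasi-coherent sheaves, its derived sections on $U$ are $\dpoly(A)$. By Theorem \ref{thm:comparison}, $\mathbb R\Gamma(U,\kappa_X)$ is therefore the map $\dpoly(A)\to C^*(\cA',\cB)(U)$.

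Put $A'=\cA'(U)$, which is cofibrant as a complex. We claim that the evaluation map
\[
C^*(\cA',\cB)(U)\to C^*(A',\cB(U))
\]
is a quasi-isomorphism. Working on $U$, it is obtained by applying $\Hom_{\cA'^e}(-,\cB)$ to the map of cofibrant bimodules
\[
\cA'\otimes_{A'}P(A')\otimes_{A'}\cA'\to P(\cA').
\]
On the stalk at $\mathfrak p$, this map is the equivalence $A_{\mathfrak p}\otimes^{\mathbb L}_AA_{\mathfrak p}\to A_{\mathfrak p}$. As $\cB$ is a hypersheaf, the claim follows.

The map $C^*(A',A)\to C^*(A',\cB(U))$ is also a quasi-isomorphism, so we are reduced to $\dpoly(A)\to C^*(A',A)$. Since $A$ is flat over $k$, the bimodule $A\otimes_{A'}P(A')\otimes_{A'}A$ is a cofibrant resolution of $A$ mapping to $P(A)$. This identifies the last map with \eqref{eq:gamma}.
\end{proof}

\subsection{Polydifferential operators on a smooth scheme}
\begin{theorem}\label{thm:smooth}
If $X$ is smooth over the commutative ring $k$, then $\kappa_X$ is an equivalence of $\EE_2$-algebras in $\Sh$.
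\end{theorem}
\begin{proof}
It suffices to check \eqref{eq:gamma} when $A$ is \'etale over $R=k[x_1,\dots,x_d]$. Restriction to $R$ gives a commutative square
\[
\begin{array}{ccc}
\dpoly(A)&\longrightarrow&\RHom_{A^e}(A,A)\\
\downarrow&&\downarrow\\
\dpoly(R,A)&\longrightarrow&\RHom_{R^e}(R,A)=C^*(R,A).
\end{array}
\]
The left map is an isomorphism, because differential operators extend uniquely along \'etale maps.

The lower right corner is $\RHom_{A^e}(A\otimes_RA,A)$, and $A\otimes_RA=A\times A''$ by \'etaleness. Some element of $A^e$ acts as $1$ on $A$ and as $0$ on $A''$. So $\RHom_{A^e}(A'',A)=0$, and the right map is an equivalence.

For the bottom map, write $A\otimes R=A[h_1,\dots,h_d]$ with $h_i=1\otimes x_i-x_i\otimes1$. Then $C^*(R,A)$ is the $A$-linear dual of the normalized bar complex $B$ of the augmented $A$-algebra $A[h]$. Decompose $B=\bigoplus_wB_w$ by degree in $h$. A cochain is polydifferential exactly when it vanishes on $B_w$ for large $w$. So the bottom map is
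\[
\bigoplus_wB_w^\vee\to\prod_wB_w^\vee.
\]
Each $B_w$ is a bounded complex of finite free $A$-modules. By the Koszul resolution, its homology is $\Lambda^w(A^d)$. Thus $B_w$ is contractible for $w>d$, and the map is a quasi-isomorphism.
\end{proof}

Suppose now that $k$ is a field of characteristic zero. Tamarkin's construction \cite{Tam,DTT} gives a quasi-isomorphism $\Psi\colon\ger_\infty\to\braces$ in positive arities. Through $\Psi$, $\TR$ and Hinich's rectification theorem \cite{Hin}, every $\EE_2$-algebra has an underlying $\ger_\infty$-algebra.

\begin{corollary}\label{cor:formal}
For a smooth variety $X$ over such a field, the $\ger_\infty$-algebra underlying $\ZZ(\cO_X)$ is equivalent to $\Dp(X)$ with Tamarkin's structure. It is therefore equivalent to the sheaf of Gerstenhaber algebras of polyvector fields.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:smooth}. By \cite{DTT}, $\Dp(X)$ and the polyvector fields are connected by quasi-isomorphisms of sheaves of $\ger_\infty$-algebras.
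\end{proof}

\section{Polydifferential operators on a singular scheme}
In this section $k$ is a field and $A$ is a finitely generated commutative $k$-algebra. The map \eqref{eq:gamma} is then the inclusion $\dpoly(A)\subseteq C^*(A,A)$. We use unnormalized cochains, which does not change the cohomology of either side.

Let $I\subseteq A^e$ be the ideal of the diagonal. For an $A$-module $N$, let $G(N)=\Hom_k(A,N)$, with the bimodule structure $(a\phi b)(c)=a\phi(bc)$. The differential operators form its $I$-power torsion submodule
\[
\diff(A,N)=\Gamma_IG(N).
\]
The functor $G$ is exact. It is right adjoint to the forgetful functor from bimodules to left modules, so it preserves injectives. Hence
\begin{equation}\label{eq:derived}
R^i\diff(A,N)=H^i_I(G(N)).
\end{equation}
We call $A$ \textbf{good} if $\diff(A,-)$ is exact, that is, if these modules vanish for all $i>0$ and all $N$. This condition is Zariski local, since differential operators commute with localization.

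\subsection{Good algebras}
\begin{proposition}\label{prop:good}
If $A$ is good, then $\dpoly(A)\subseteq C^*(A,A)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Composing with the forgetful functor makes $G$ a monad on bimodules. In the same way, $D=\diff(A,-)$ is a monad on $I$-power torsion bimodules. Their standard cosimplicial resolutions of $A$ split as complexes of left modules. We thus have an inclusion $D^{\bullet+1}A\subseteq G^{\bullet+1}A$ of resolutions of the bimodule $A$. Applying $\Hom_{A^e}(A,-)$ gives the inclusion $\dpoly(A)\subseteq C^*(A,A)$.

It suffices to show that all terms of both resolutions are acyclic for this functor. By adjunction, $\RHom_{A^e}(A,G(N))\simeq N$. Since $A$ is good, $D(N)\simeq\mathbb R\Gamma_IG(N)$. As the bimodule $A$ is killed by $I$, it follows that
\[
\RHom_{A^e}(A,D(N))\simeq\RHom_{A^e}(A,G(N))\simeq N.\qedhere
\]
\end{proof}

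Let $\cd(I)$ be the largest $i$ with $H^i_I(A^e)\neq0$. Then $H^i_I$ vanishes on all $A^e$-modules for $i>\cd(I)$.

\begin{lemma}[{cf.\ \cite{BZN,J}}]\label{lem:cd}
Let $A$ be Cohen--Macaulay of pure dimension $d$. If $\cd(I)\le d$, then $A$ is good. The converse holds if $A$ is Gorenstein.
\end{lemma}
\begin{proof}
Choose a Noether normalization $R=k[x_1,\dots,x_d]\subseteq A$. Then $A$ is finite projective over $R$. Put $\omega=\Hom_R(A,R)$, so that
\[
G(N)\cong\Hom_k(R,N)\otimes_R\omega,\qquad N\otimes\omega\cong(N\otimes R)\otimes_R\omega.
\]
Write $A\otimes R=A[h]$ as before, and let $J=(h_1,\dots,h_d)$. The $J$-local cohomology of $\Hom_k(R,N)=\Hom_A(A[h],N)$ is concentrated in degree $0$. That of $N\otimes R=N[h]$ is concentrated in degree $d$. In both cases it is the module of inverse polynomials in $h$ with coefficients in $N$.

Tensoring with the flat $R$-module $\omega$ gives $\mathbb R\Gamma_JG(N)\simeq\mathbb R\Gamma_J(N\otimes\omega)[d]$. Since $JA^e\subseteq I$, equation \eqref{eq:derived} yields
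\[
R^i\diff(A,N)\cong H^{i+d}_I(N\otimes\omega).
\]
This proves the first claim. If $A$ is Gorenstein, then $A\otimes\omega$ is an invertible $A^e$-module, and the case $N=A$ gives the converse.
\end{proof}

\subsection{The converse for complete intersections}
A complete intersection has a deformation with smooth total space. If polydifferential operators compute Hochschild cohomology, then M. Gerstenhaber's obstruction theory \cite{G} lets us describe this deformation by bidifferential operators. This forces the algebra to be good.

\begin{proposition}\label{prop:converse}
Let $A=R/\mathfrak a$, where $R$ is a smooth $k$-algebra and $\mathfrak a$ is generated by a regular sequence $f_1,\dots,f_c$. If $H^2(C^*(A,A)/\dpoly(A))=0$, then $A$ is good.
\end{proposition}
\begin{proof}
Let $s\colon A\to R/\mathfrak a^m$ be a $k$-linear section of the projection. Since the sequence is regular, every element of $R/\mathfrak a^m$ can be written uniquely as $\sum_{|\alpha|<m}f^\alpha s(a_\alpha)$. Define bilinear maps $B_\alpha$ by
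\[
s(a)s(b)=\sum_{|\alpha|<m}f^\alpha s(B_\alpha(a,b)).
\]
Then $B_0$ is the multiplication of $A$.

\emph{Step 1: for every $m$, we can choose $s$ so that all $B_\alpha$ are bidifferential.} This is clear for $m=1$. Given such a section, lift it to $R/\mathfrak a^{m+1}$. This does not change $B_\alpha$ for $|\alpha|<m$. For $|\alpha|=m$, associativity gives
\[
(\partial B_\alpha)(a,b,e)=\sum_{\substack{\mu+\nu=\alpha\\ \mu,\nu\neq0}}\bigl(B_\mu(B_\nu(a,b),e)-B_\mu(a,B_\nu(b,e))\bigr),
\]
where $\partial$ is the Hochschild differential. The right side is polydifferential. By hypothesis, $B_\alpha-\partial\phi_\alpha$ is then bidifferential for some linear map $\phi_\alpha\colon A\to A$. Replace $s$ by $s-\sum_{|\alpha|=m}f^\alpha s\phi_\alpha$. This replaces $B_\alpha$ by $B_\alpha-\partial\phi_\alpha$ for $|\alpha|=m$ and leaves the other coefficients unchanged.

\emph{Step 2: such a section $s$ is a differential operator of $R$-modules.} Let $r\in R$ have image $\bar r\in A$. Expanding $r$ in terms of $s$ and using Step 1 gives
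\[
r\,s(a)=s(\bar ra)+\sum_{\mu\neq0}f^\mu s(\theta_{r,\mu}(a)),\qquad\theta_{r,\mu}\in\diff(A,A).
\]
For $\theta\in\diff(A,A)$ we therefore have
\[
[r,f^\alpha s\theta]=f^\alpha s[\bar r,\theta]+\sum_{\mu\neq0}f^{\alpha+\mu}s\,\theta_{r,\mu}\theta.
\]
We show that every $f^\alpha s\theta$ is a differential operator. Use descending induction on $|\alpha|$, starting from $f^\alpha=0$ for $|\alpha|\ge m$, and for fixed $\alpha$ use induction on the order of $\theta$. By the displayed formula, the commutator of $f^\alpha s\theta$ with each $r$ is a differential operator. Since $R$ is finitely generated, $f^\alpha s\theta$ is one too. Taking $\alpha=0$ and $\theta=\id$ proves the claim.

\emph{Step 3: $\diff(A,-)$ preserves surjections.} Let $N\to N'$ be a surjection of $A$-modules, and let $\phi\colon A\to N'$ have order less than $m$. The modules of principal parts of $R$ are projective. So the composite $R\to A\to N'$ lifts to an operator $\psi\colon R\to N$ of order less than $m$. We have $\psi(\mathfrak a^m)\subseteq\mathfrak aN=0$, so $\psi$ factors through $R/\mathfrak a^m$. With $s$ as in Step 1, the map $\psi s\colon A\to N$ lifts $\phi$, and it is a differential operator by Step 2. Since $\diff(A,-)$ is left exact, it is exact.
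\end{proof}

\begin{theorem}\label{thm:singular}
Let $X$ be locally of finite type over a field. If $X$ is good, then $\kappa_X$ is an equivalence of $\EE_2$-algebras. If $X$ is a local complete intersection of pure dimension $d$, then $\kappa_X$ is an equivalence if and only if $X$ is good, and this holds if and only if $\cd(I)\le d$ on every affine open.
\end{theorem}
\begin{proof}
The first claim follows from Propositions \ref{prop:local} and \ref{prop:good}. A local complete intersection is covered by affine opens as in Proposition \ref{prop:converse}. If $\kappa_X$ is an equivalence, then $C^*(A,A)/\dpoly(A)$ is acyclic on each of them by Proposition \ref{prop:local}, so $X$ is good. The last equivalence is Lemma \ref{lem:cd}, because $X$ is Gorenstein.
\end{proof}

\subsection{Curves and surfaces}
\begin{corollary}\label{cor:examples}
Let $X$ be of finite type over an algebraically closed field $k$.
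\begin{enumerate}
\item If $X$ is Cohen--Macaulay and there is a finite universal homeomorphism $Y\to X$ with $Y$ smooth, then $\kappa_X$ is an equivalence.
\item If $X$ is a reduced local complete intersection curve, then $\kappa_X$ is an equivalence if and only if $X$ has a single analytic branch at every closed point.
\item If $\operatorname{char}k=0$ and $X$ is a normal local complete intersection surface, then $\kappa_X$ is an equivalence if and only if $X$ is smooth.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $X=\spec A$ has pure dimension $d$.

(1) The preimage of the diagonal in $Y\times Y$ is, as a set, the diagonal of $Y$. The latter is locally cut out by $d$ equations. So $H^i_I(\cO(Y)\otimes\cO(Y))=0$ for $i>d$. For finitely generated modules over a noetherian ring, the top nonvanishing degree of $H^*_I$ depends only on the support \cite[Theorem 2.2]{DNT}. Hence $\cd(I)\le d$. Now apply Lemma \ref{lem:cd} and Theorem \ref{thm:singular}.

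(2) If $X$ is unibranch, apply (1) to the normalization. Otherwise some complete local ring of $X$ has two distinct minimal primes, with quotients $A_1$ and $A_2$. The local ring $S=A_1\widehat\otimes A_2$ has dimension $2$, and $IS$ is primary to its maximal ideal $\mathfrak m$. So $H^2_I(S)=H^2_{\mathfrak m}(S)\neq0$, and $\cd(I)>1$.

(3) The smooth case is Theorem \ref{thm:smooth}. Let $\widehat A$ be the completion at a singular point. By D. Mumford's theorem in the form due to H. Flenner \cite{Mum,Fl}, the punctured spectrum of $\widehat A$ has a connected finite \'etale Galois cover of degree greater than one. Let $B$ be the normalization of $\widehat A$ in this cover. Then $S=B\widehat\otimes B$ is a complete local domain of dimension $4$.

The zero set of $IS$ is the union of the graphs of the covering transformations. These graphs have dimension $2$, and any two meet only in the closed point. Let $Z_1$ be one of them and $Z_2$ the union of the others. The Mayer--Vietoris sequence contains
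\[
H^3_I(S)\to H^4_{\mathfrak m}(S)\to H^4_{Z_1}(S)\oplus H^4_{Z_2}(S).
\]
The Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Har} says that the top local cohomology of a complete local domain vanishes along any closed subset of positive dimension. So the last term is zero. The middle term is nonzero, and therefore $\cd(I)>2$.
\end{proof}

Thus polydifferential operators form the center of the cusp $y^2=x^3$, and of every surface $z^p=g(x,y)$ in characteristic $p$. They do not form the center of the node $xy=0$, or of the cone $xy=z^2$ in characteristic zero. In the last two cases the center is still the brace algebra of a resolution, by Corollary \ref{cor:affine}.

\begin{thebibliography}{DTT11}
\bibitem[Bat08]{Bat} M. Batanin, \emph{The Eckmann--Hilton argument and higher operads}, Adv. Math. 217 (2008).
\bibitem[BS24]{BS} M. Batanin and B. Shoikhet, \emph{Twisted tensor product of dg categories and Kontsevich's Swiss Cheese conjecture}, arXiv:2412.03239.
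\bibitem[BZN04]{BZN} D. Ben-Zvi and T. Nevins, \emph{Cusps and $\mathcal D$-modules}, J. Amer. Math. Soc. 17 (2004).
\bibitem[Ber97]{Ber} C. Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997).
\bibitem[BF04]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004).
\bibitem[DL25]{DL} F. De Leger, \emph{A combinatorial approach to Kontsevich's Swiss cheese conjecture}, arXiv:2512.20167.
\bibitem[DNT02]{DNT} K. Divaani-Aazar, R. Naghipour and M. Tousi, \emph{Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. 130 (2002).
\bibitem[DRW15]{DRW} V. Dolgushev, C. Rogers and T. Willwacher, \emph{Kontsevich's graph complex, GRT, and the deformation complex of the sheaf of polyvector fields}, Ann. of Math. 182 (2015).
\bibitem[DTT07]{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. 1 (2007).
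\bibitem[DTT11]{DTT2} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{Proof of Swiss cheese version of Deligne's conjecture}, Int. Math. Res. Not. (2011).
\bibitem[Far25]{F1} S. Farr, \emph{$\EE_2$-algebra structures on the derived center of an algebraic scheme}, arXiv:2506.14069.
\bibitem[Far26a]{F2} S. Farr, \emph{Derived operadic centers in algebraic geometry and deformation quantization}, Ph.D. thesis, arXiv:2607.05455.
\bibitem[Far26b]{F3} S. Farr, \emph{The center is the formal internal automorphism group}, arXiv:2610.31411.
\bibitem[Fle75]{Fl} H. Flenner, \emph{Reine lokale Ringe der Dimension zwei}, Math. Ann. 216 (1975).
\bibitem[Ger64]{G} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964).
\bibitem[GV95]{GV} M. Gerstenhaber and A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995).
\bibitem[Har68]{Har} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968).
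\bibitem[Hin15]{Hin} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).
\bibitem[Hor17]{Hor} G. Horel, \emph{Profinite completion of operads and the Grothendieck--Teichm\"uller group}, Adv. Math. 321 (2017).
\bibitem[HKK22]{HKK} G. Horel, M. Krannich and A. Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.
\bibitem[HKV06]{HKV} P. Hu, I. Kriz and A. Voronov, \emph{On Kontsevich's Hochschild cohomology conjecture}, Compos. Math. 142 (2006).
\bibitem[Jef17]{J} J. Jeffries, \emph{Derived functors of differential operators}, arXiv:1711.03960.
\bibitem[Lur17]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[MS02]{MS} J. McClure and J. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, Contemp. Math. 293 (2002).
\bibitem[MS03]{MS2} J. McClure and J. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003).
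\bibitem[Mum61]{Mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).
\bibitem[Que15]{Q} A. Quesney, \emph{Swiss Cheese type operads and models for relative loop spaces}, preprint, 2015.
\bibitem[SS00]{SS} S. Schwede and B. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000).
\bibitem[SVdB97]{SVdB} K. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997).
\bibitem[Tam98]{Tam} D. Tamarkin, \emph{Another proof of M. Kontsevich formality theorem}, arXiv:math/9803025.
\bibitem[Tam07]{Tam2} D. Tamarkin, \emph{What do dg-categories form?}, Compos. Math. 143 (2007).
\bibitem[Tho16]{Th} J. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, Geom. Topol. 20 (2016).
\bibitem[Yek02]{Y} A. Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. 54 (2002).
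\end{thebibliography}
\end{document}
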